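\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\CPb{\overline{\mathbb{CP}}{}^{2}}
\def\CC{{\mathcal C}}

\begin{document}

\title{Very negative surfaces in elliptic $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a configuration of $2$-spheres in a $4$-manifold, we describe a way of
smoothing it into an imbedded sphere, even when its intersection graph has
cycles. By using this, we show that for $n\geq 2$, $k\geq 0$ and
$0\leq g\leq 2n+2$ the blown-up elliptic surface $E(n)\#\,k\CPb$ contains a
genus $g$ surface of self intersection $-45n+4-4g-5k$. For $g=0$ and $n\geq 6$
this improves the bound of Stipsicz and Szab\'o. We also show that our spheres
are the most negative ones this procedure can produce from a section and fiber
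components, and that it never produces a sphere of self intersection below
$-5b_2$ from rational curves on a projective surface of nonnegative Kodaira
dimension. We do not decide whether the $K3$ surface contains a sphere of self
intersection below $-86$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a closed smooth $4$-manifold with $b_2^+>1$ and nonzero
Seiberg--Witten invariant. Every homologically essential imbedded sphere in $X$
has negative self intersection, and it is not known whether these numbers are
bounded from below (cf.\ \cite[Problem 4.105]{k}). Bounds are known for
divisible classes \cite{h}. Stipsicz and Szab\'o conjectured that
$S\cdot S\geq C\,b_2(X)$ for all spheres $S$, with a universal constant $C$,
and proposed $C=-5$ as a candidate \cite{ss}.

\vspace{.05in}

The basic examples come from trees of spheres. One orients the spheres so that
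all the intersections are negative, and then smooths them. In this way
Finashin and Mikhalkin found a $(-86)$-sphere in the $K3$ surface $E(2)$
\cite{fm}. Stipsicz and Szab\'o extended this to the elliptic surfaces $E(n)$,
where their spheres have self intersection $-44.2\,n+c_n$ with
$0\leq c_n\leq 4$. They also showed that each blowup lowers this number by a
further $5$.

\vspace{.05in}

Here we allow the intersection graph to have cycles. Each cycle contributes a
handle to the smoothed surface, and we remove that handle by making one
intersection point positive. Cancelling double points against the edges of a
tree of spheres is an idea of Marengon and Mihajlovi\'c \cite{mm}, who used it
to slice knots. We use it in the language of framed membranes \cite{fk}.
Applied to a semistable fibration, it gives surfaces of genus $g$ and self
intersection $-45n+4-4g$ in $E(n)$ (Theorem~\ref{main}). For example $E(6)$
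contains a $(-266)$-sphere, compared to $-262$ in \cite{ss}, and the $K3$
surface contains a $(-90)$-torus. We also find a tree of $11n$ spheres in
$E(n)$, which improves the slicing bound of \cite{mm}.

\vspace{.05in}

These results fall short of settling the boundedness problem or the conjecture,
and for spheres in $E(n)$ they are new only when $n\geq 6$. In the last section
we prove that complex curves cannot take this method past the constant $-5$.
All manifolds and imbeddings below are smooth, and all surfaces are oriented.

\section{The operation $\CC\mapsto \Sigma_{\CC}$}

A {\it membrane} on a surface $\Sigma\subset X$ is an imbedded disk $\Delta$
which meets $\Sigma$ exactly in $\partial\Delta$, and is nowhere tangent to
$\Sigma$. The normal direction of $\partial\Delta$ in $\Sigma$ gives a section
of the normal bundle of $\Delta$ along its boundary. The relative Euler number
of this section is the {\it framing} of $\Delta$. It does not depend on the
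orientation of $\Delta$. A $0$-framed membrane thickens to an imbedded
$\Delta\times[-1,1]$ which meets $\Sigma$ in $\partial\Delta\times[-1,1]$.
Replacing this annulus by $\Delta\times\{\pm1\}$ {\it compresses} $\Sigma$,
without changing its homology class.

\vspace{.05in}

Double points give rise to membranes. Smoothing a positive double point
replaces $\{zw=0\}\subset\C^2$ by the annulus $\{zw=\eta\}$, where $\eta>0$ is
small. The core circle of this annulus bounds the membrane
$$\Delta=\{(z,\bar z)\;|\;|z|^2\leq\eta\}.$$
Multiplication by $i$ identifies the tangent bundle of $\Delta$ with its normal
bundle, reversing the orientation. It takes the tangent direction of
$\partial\Delta$ to the normal direction of $\partial\Delta$ in the annulus.
Hence $\Delta$ has framing $-1$. By taking the mirror image, we see that
smoothing a negative double point gives a membrane of framing $+1$.

\begin{Lem}\label{compress}
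Let $\Sigma\subset X$ be a closed connected surface with disjoint membranes
$\Delta_1,\dots,\Delta_r$ of framing $+1$ and $\Delta'_1,\dots,\Delta'_r$ of
framing $-1$. Suppose that the curves $\partial\Delta_i$ are linearly
independent in $H_1(\Sigma;\Z_2)$, and that each $\partial\Delta'_j$ separates
$\Sigma$. Then $[\Sigma]$ is represented by a connected imbedded surface of
genus $g(\Sigma)-r$.
\end{Lem}

\proof We use induction on $r$. Assume $r>0$, and cut $\Sigma$ along all the
$2r$ curves. Some component has both a curve $\partial\Delta_i$ and a curve
$\partial\Delta'_j$ on its boundary. Otherwise the closures of the components
adjacent to the curves $\partial\Delta_i$ would form a proper, nonempty, open
and closed subset of $\Sigma$. So there is an imbedded arc
$\gamma\subset\Sigma$ from $\partial\Delta_i$ to $\partial\Delta'_j$, whose
interior misses all the curves.

Let $T\subset\Sigma$ be a thin neighborhood of
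$\partial\Delta_i\cup\gamma\cup\partial\Delta'_j$. It is a pair of pants. Call
$c$ its boundary component which is the band sum of the two curves. The inward
directions of $\Delta_i$ and $\Delta'_j$ give a nonvanishing normal vector field
to $\Sigma$ along the two curves. Extend this field along $\gamma$, and then
over $T$. By flowing along it we get an imbedded $T\times[0,1]$, which meets
$\Sigma$ in $T\times 0$ and meets the two membranes in their collars.

Now let $\Delta$ be the disk consisting of $c\times[0,1]$, the pair of pants
$T\times 1$ with the outer halves of the neighborhoods of the two curves
removed, and the two membranes with their collars removed. After rounding
corners, $\Delta$ is a membrane with boundary $c$. The normal line of the
$3$-manifold $T\times[0,1]$ gives a nonvanishing normal field to the part of
$\Delta$ which lies in it. Along each of the three curves, this field defines
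the same framing as the normal direction in $\Sigma$ does. Hence the framing of
$\Delta$ is the sum of the framings of $\Delta_i$ and $\Delta'_j$, which is
zero.

Since $\partial\Delta'_j$ separates, $[c]=[\partial\Delta_i]\neq0$ in
$H_1(\Sigma;\Z_2)$. So compressing along $\Delta$ gives a connected surface
$\Sigma'$, homologous to $\Sigma$, whose genus is smaller by one. The remaining
$2r-2$ membranes are not affected, and the separating curves among their
boundaries still separate. The other boundary curves are still independent,
because $H_1(\Sigma';\Z_2)=[c]^{\perp}/\langle[c]\rangle$. So the induction
hypothesis applies to $\Sigma'$. \qed

\vspace{.1in}

By a {\it configuration} $\CC$ we mean a connected union of imbedded spheres
$C_1,\dots,C_v$ in $X$, which meet transversally and without triple points.
Its graph has a vertex for each sphere and an edge for each double point. Let
$b$ be the first Betti number of this graph, so that there are $v-1+b$ edges.
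An edge is a {\it bridge} if removing it disconnects the graph. Define
\begin{equation}\label{s}
s(\CC)=\sum_{i=1}^{v}C_i\cdot C_i-2v+2b+2 .
\end{equation}
For a tree, this is the self intersection of the sphere used in \cite{fm} and
\cite{ss}.

\vspace{.05in}

Suppose that the spheres can be oriented so that all the double points are
negative. For complex curves this happens exactly when the graph is bipartite.
Let $0\leq g\leq b$, and suppose that there are at least $r=b-g$ bridges.
Reversing the orientations of all the spheres on one side of a bridge changes
the sign of that double point, and of no other. In this way we make $r$ bridges
positive. Then we smooth all the double points. This gives a connected surface
$\Sigma$ of genus $b$, with
$$\Sigma\cdot\Sigma=\sum_i C_i\cdot C_i-2(v-1+b)+4r=s(\CC)-4g .$$

Each of the $r$ positive bridges gives a membrane of framing $-1$, whose
boundary separates $\Sigma$. Next choose $r$ of the $b$ edges outside a maximal
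tree. These are not bridges, so they are still negative, and they give
membranes of framing $+1$. Removing these edges leaves the graph connected, so
cutting $\Sigma$ along the corresponding curves leaves it connected. Therefore
the curves are independent in $H_1(\Sigma;\Z_2)$, and Lemma~\ref{compress}
turns $\Sigma$ into a surface $\Sigma_\CC$ of genus $g$. So we have proved:

\begin{Prop}\label{config}
Let $\CC\subset X$ be a configuration which can be oriented so that all its
double points are negative. If $0\leq g\leq b$ and $\CC$ has at least $b-g$
bridges, then $X$ contains a connected imbedded surface of genus $g$ and self
intersection $s(\CC)-4g$. Its homology class has the form $\sum\pm[C_i]$.
\end{Prop}

\section{Negative surfaces in $E(n)$}

We use standard facts about elliptic surfaces, for which we refer to \cite{mi}
and \cite{gs}. Fix $n\geq2$, and consider the elliptic surface over
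$\mathbb{CP}^1=\{[t:u]\}$ with Weierstrass equation
$$y^2=x(x-A)(x-B),\qquad A=(t^n+u^n)^2,\quad B=(t^n-u^n)^2 .$$
This is a base change of one of the semistable families of Beauville \cite{b}.
Since $A-B=4t^nu^n$, the discriminant is a constant multiple of
$$A^2B^2(A-B)^2=16\,(t^{2n}-u^{2n})^4\,t^{2n}u^{2n}.$$
The forms $A$ and $B$ have no common zero, so every singular Weierstrass fiber
is a nodal cubic. Hence the minimal resolution has $2n$ fibers of type $I_4$
and two fibers of type $I_{2n}$. Its Euler characteristic is $12n$, and it has
a section $S$ with $S\cdot S=-n$. It is diffeomorphic to $E(n)$.

\vspace{.05in}

Let $\CC$ be the union of $S$ and all the singular fibers. Each singular fiber
is a cycle of an even number of $(-2)$-spheres, and is joined to $S$ by one
bridge. So the graph is bipartite, with $v=12n+1$ and $b=2n+2$, and it has
$2n+2$ bridges. By (\ref{s}),
$$s(\CC)=(-n-24n)-2(12n+1)+2(2n+2)+2=-45n+4 .$$

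Now blow up a double point which is a bridge, and add the exceptional sphere to
the configuration. The sum $\sum C_i\cdot C_i$ drops by $3$, the number $v$
goes up by $1$, and the bridge is replaced by two bridges. The cycles are
unchanged. So $s(\CC)$ drops by $5$, as it does for trees in \cite{ss}. By
repeating this $k$ times and applying Proposition~\ref{config} we get:

\begin{Thm}\label{main}
For $n\geq2$, $k\geq0$ and $0\leq g\leq 2n+2$, the manifold $E(n)\#\,k\CPb$
contains a connected imbedded surface of genus $g$ and self intersection
$$-45n+4-4g-5k .$$
\end{Thm}

These surfaces have algebraic intersection $\pm1$ with a generic fiber, so
their classes are primitive. In particular the $K3$ surface contains primitive
genus $g$ surfaces of self intersection $-86-4g$, for $0\leq g\leq6$. For
comparison, adding $g$ negatively oriented fibers to the sphere of \cite{fm}
gives $-86-2g$.

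\vspace{.05in}

For $n\geq6$ we have $45n-4>44.2\,n$, so our spheres in $E(n)$ are more negative
than those of \cite{ss}. In $E(6)\#\,\CPb$ and $E(6)\#\,3\CPb$ we get $-271$ and
$-281$, where the special constructions of \cite{ss} give $-269$ and $-279$. On
the other hand, Theorem~\ref{main} does not recover their $(-92)$-sphere in
$E(2)\#\,\CPb$.

\section{A tree of $11n$ spheres}

The case $g=0$ of Theorem~\ref{main} can also be obtained from a tree, by using
fibers of type $I_j^*$ with $j>0$. Put $m=n-1$ and $D=tu\,(t^m-u^m)$, and
consider
$$y^2=x\,(x-Dt^m)\,(x-Du^m).$$
The forms $Dt^m$ and $Du^m$ have degree $2n$. The discriminant is a constant
multiple of $D^6\,(tu)^{2m}(t^m-u^m)^2$. Near each of the $n+1$ simple zeros of
$D$, this fibration is the quadratic twist of the semistable fibration
$y^2=x(x-t^m)(x-u^m)$. So its singular fibers are two of type $I^*_{2m}$ and
$m$ of type $I^*_2$. Their Euler characteristics add up to
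$6(n+1)+6m=12n$, so the surface is again $E(n)$.

\vspace{.05in}

A fiber of type $I_j^*$ is a tree of $j+5$ spheres of self intersection $-2$,
and has Euler characteristic $j+6$. So the singular fibers have
$12n-(n+1)=11n-1$ components in all. Together with a section they form a tree
$\CC$ of $11n$ spheres, and
$$s(\CC)=-n-2(11n-1)-22n+2=-45n+4 .$$

It is proved in \cite{mm} that if $X$ contains a plumbing tree of $v$ spheres,
then every knot of $4$-dimensional clasp number at most $v-1$ is slice in $X$.
The trees of \cite{ss} give the bound $11n-\lceil n/5\rceil$ for $E(n)$. The
tree above improves it for $n\geq 6$:

\begin{Cor}
For $n\geq 2$, every knot of $4$-dimensional clasp number at most $11n-1$ is
slice in $E(n)$. In particular this holds for every knot of unknotting number
at most $11n-1$.
\end{Cor}

\section{Epilogue}

It is no accident that two different fibrations gave the same number. Let $e$
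be the number of double points of a configuration $\CC$. Since $b=e-v+1$, we
can rewrite (\ref{s}) as
\begin{equation}\label{s2}
-s(\CC)=\sum_{i=1}^v\,(4-C_i\cdot C_i)-2e-4 .
\end{equation}

\begin{Prop}\label{fibers}
Let $n\geq 2$. Let $\CC$ be a configuration consisting of one section and some
smooth fiber components of a holomorphic elliptic fibration on $E(n)$. Then
$s(\CC)\geq-45n+4$.
\end{Prop}

\proof Suppose that the fibration has $\alpha$ additive and $\mu$ multiplicative
singular fibers. A singular fiber $F$ has $\chi(F)-1$ components if it is
additive, and $\chi(F)$ components if it is multiplicative. The section, a
regular fiber, and all but one component of each singular fiber are linearly
independent classes of type $(1,1)$. Since $h^{1,1}=10n$, this gives the usual
Shioda--Tate inequality $2+(12n-2\alpha-\mu)\leq10n$. That is,
\begin{equation}\label{st}
2\alpha+\mu\geq2n+2 .
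\end{equation}

In (\ref{s2}), the section and the constant $-4$ together contribute $n$.
Suppose that $v_F$ components of $F$ belong to $\CC$, and that $e_F$ double
points of $\CC$ lie on $F$. These components are $(-2)$-spheres, so $F$
contributes $6v_F-2e_F$. Since $\CC$ is connected, we have $e_F\geq v_F$. Hence
the contribution is at most $4\chi(F)-4$ whenever $v_F\leq\chi(F)-1$. In the
only remaining case $F$ is multiplicative and lies entirely in $\CC$. Then
$e_F=v_F+1$, and the contribution is $4\chi(F)-2$. By adding these up and using
(\ref{st}), we get
$$-s(\CC)\leq n+48n-4\alpha-2\mu\leq45n-4 . \qed$$

\vspace{.05in}

Finally we consider arbitrary rational curves. We need the following case of
an inequality of Miyaoka \cite[Theorem 1.1]{my}. Let $X$ be a smooth projective
surface and $D$ a reduced normal crossing divisor, such that $K+D$ is
pseudo-effective with Zariski decomposition $K+D=P+N$. Then
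\begin{equation}\label{miy}
\chi(X-D)\geq\tfrac13P^2+\tfrac14N^2 .
\end{equation}

\begin{Thm}
Let $X$ be a smooth projective surface of nonnegative Kodaira dimension, not
necessarily minimal, and let $\CC$ be a configuration of smooth rational curves
in $X$. Then
$$s(\CC)\geq-5b_2^-(X)+b_2^+(X)+4b_1(X)>-5b_2(X).$$
\end{Thm}

\proof Let $D=\sum C_i$. The adjunction formula gives
$K\cdot D=-2v-\sum C_i\cdot C_i$ and $(K+D)\cdot D=2b-2$. Also
$\chi(X-D)=\chi(X)-(v+1-b)$. By combining these with (\ref{s}) we get
$$-s(\CC)=\big(4\chi(X)-K^2-4\big)-\big(4\chi(X-D)-(K+D)^2\big).$$
The divisor $K+D$ is pseudo-effective, since $K$ is. In its Zariski
decomposition $P^2\geq0$ and $(K+D)^2=P^2+N^2$. So by (\ref{miy}) the second
bracket is at least $P^2/3\geq0$. Since $K^2=2\chi(X)+3\sigma(X)$, the first
bracket equals $5b_2^-(X)-b_2^+(X)-4b_1(X)$. This gives the first inequality,
and the second follows from $b_2^+(X)>0$. \qed

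\vspace{.1in}

So a sphere which violates the proposed bound $-5b_2$ of \cite{ss} cannot come
from a tree of rational curves on such a surface, nor from applying
Proposition~\ref{config} to rational curves. For $E(n)$ the theorem gives
$s(\CC)\geq-48n+4$. We do not know whether $E(n)$ contains any sphere of self
intersection below $-45n+4$.

\end{document}
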